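\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\dO}{\delta\Omega}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Sharp Cheeger estimates]{Sharp Cheeger estimates for Dirichlet-to-Neumann operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sharp versions of the estimates of Hua, Huang and Wang for the first nontrivial eigenvalue $\lambda_1$ of the Dirichlet-to-Neumann operator on a finite weighted graph. Let $h$, $h_E$, $h_J$ be the classical, Escobar-type and Jammes-type Cheeger constants. We prove that $\lambda_1\geq\frac49hh_E$ and that $\frac49$ is optimal, find the optimal constant in a companion estimate involving the spectral gap of the Laplacian, and determine all possible triples $(h,h_J,\lambda_1)$.
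\end{abstract}

\maketitle

\section{Introduction}

On a compact connected Riemannian manifold $M$ with boundary, the Dirichlet-to-Neumann operator sends a function on $\partial M$ to the outward normal derivative of its harmonic extension. Its first nontrivial eigenvalue $\sigma_1$ admits two lower bounds in the spirit of Cheeger \cite{Che70}. Both use an infimum of
$$\frac{\mathrm{Area}(\partial A\cap\mathrm{int}(M))}{\mathrm{Area}(A\cap\partial M)}.$$
Escobar \cite{Esc97} takes the infimum $h_E(M)$ over domains $A$ containing at most half of the boundary, and combines it with a Robin eigenvalue. Jammes \cite{Jam15} takes the infimum $h_J(M)$ over domains containing at most half of the volume. He proves $\sigma_1\geq\frac14h(M)h_J(M)$, where $h(M)$ is the classical Cheeger constant.

We work in the discrete setting of Hua, Huang and Wang \cite{HHW17}. Let $G=(V,E)$ be a finite graph with symmetric edge weights, loops being allowed. For $\Omega\subset V$, let $\dO$ be the set of vertices outside $\Omega$ with a neighbor in $\Omega$, and put $\Ob:=\Omega\cup\dO$. The edges with at least one endpoint in $\Omega$ form a graph $\Ot$ on $\Ob$. We write $\mu_{xy}$ for its weights, so that $\mu_{xy}=0$ for $x,y\in\dO$, and put $m_x:=\sum_{y\in\Ob}\mu_{xy}$. Throughout, $\Ot$ is connected and $\dO$ has at least two vertices. The Laplacian of $\Ot$ is
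$$\Delta f(x):=\frac1{m_x}\sum_{y\in\Ob}\mu_{xy}(f(y)-f(x)),\qquad x\in\Ob.$$
The Dirichlet-to-Neumann (DtN) operator maps $\varphi\in\R^{\dO}$ to $-\Delta u_\varphi|_{\dO}$, where $u_\varphi$ is the extension of $\varphi$ with $\Delta u_\varphi=0$ on $\Omega$. Let $\lambda_1(\Omega)$ and $\zeta_1(\Ot)$ be the first nontrivial eigenvalues of the DtN operator and of $-\Delta$. For $A\subset\Ob$, let $\partial A$ be the set of edges of $\Ot$ between $A$ and $\Ob\setminus A$.

\begin{defi}
For a measure $\nu$ on $\Ob$, set
$$h^\nu(\Ot):=\min_{\nu(A)\leq\frac12\nu(\Ob)}\frac{\mu(\partial A)}{m(A)},\qquad
h_J^\nu(\Ot):=\min_{\nu(A)\leq\frac12\nu(\Ob)}\frac{\mu(\partial A)}{m(A\cap\dO)},$$
omitting quotients with zero denominator. For $\nu=m$ these are the classical Cheeger constant $h(\Ot)$ and the Jammes-type constant $h_J(\Ot)$. The Escobar-type constant $h_E(\Ot)$ is $h_J^\nu(\Ot)$ for $\nu=m|_{\dO}$.
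\end{defi}

Hua, Huang and Wang proved an analogue of Escobar's estimate \cite[Theorem 1.2]{HHW17}, the upper bound $\lambda_1(\Omega)\leq2h_E(\Ot)$, and the Jammes-type estimate \cite[Theorem 1.3]{HHW17}
\begin{equation}\label{eq:HHW}
\lambda_1(\Omega)\geq\tfrac12h(\Ot)h_J(\Ot).
\end{equation}
Hassannezhad and Miclo \cite{HM20} independently obtained Jammes-type estimates, also for higher eigenvalues, and Nicolussi and Pu\dj a \cite{NP26} extended \eqref{eq:HHW} to intrinsic metrics. Hua, M\"unch and Wang \cite{HMW24} determined $\lambda_1(\Omega)$ up to a factor $16$ by using capacities instead of cuts. The result closest to ours is due to Hua, Kamtue, Liu, M\"unch and Peyerimhoff \cite{HKLMP25}. In the present setting it reads
\begin{equation}\label{eq:HKLMP}
\lambda_1(\Omega)\geq\tfrac12h^\nu(\Ot)h_J^\nu(\Ot)\qquad\text{for every }\nu.
\end{equation}
The Riemannian counterpart of the case $\nu=m|_{\dO}$ was noted in \cite{Jam15}.

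The largest values of the two factors in \eqref{eq:HKLMP} are $h(\Ot)$ and $h_E(\Ot)$, see Proposition \ref{prop:range}, but in general no single $\nu$ attains both. Our first theorem allows both largest values at once.

\begin{thm}\label{thm:E}
For every $G$ and $\Omega$ as above,
$$\lambda_1(\Omega)\geq\frac{4h(\Ot)h_E(\Ot)}{9-h(\Ot)^2}>\frac49\,h(\Ot)h_E(\Ot).$$
The constant $\frac49$ is optimal, even for weighted trees whose boundary is the set of leaves.
\end{thm}

\begin{rem}
In particular, \eqref{eq:HHW} becomes false if $h_J$ is replaced by $h_E$. On the trees of Example \ref{ex:E}, Theorem \ref{thm:E} is asymptotically an equality, while the right hand side of \eqref{eq:HKLMP} is $o(\lambda_1(\Omega))$ uniformly in $\nu$.
\end{rem}

The next estimate, like Escobar's, combines $h_E$ with an eigenvalue of the Laplacian, but it has no free parameters. Let $\tau=2.798\ldots$ be the root of $\tau\sin\tau+\cos\tau=0$ in $(\frac\pi2,\pi)$, and set
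$$c_*:=\frac{\tau}{1+\tau^2}=0.3168\ldots.$$

\begin{thm}\label{thm:S}
For every $G$ and $\Omega$ as above,
$$\lambda_1(\Omega)\geq c_*h_E(\Ot)\arccos\bigl(1-\zeta_1(\Ot)\bigr)\geq c_*h_E(\Ot)\sqrt{2\zeta_1(\Ot)}.$$
The constant $c_*$ is optimal in both lower bounds.
\end{thm}

When $h_E\gg\sqrt{\zeta_1}$, this is of larger order than the comparison $\lambda_1\geq\zeta_1$ of Shi and Yu \cite{SY22}, which had improved the bound $\lambda_1\geq\zeta_1^2/8$ of \cite{HHW17}.

For the Jammes-type constant we find the best bound for every value of the two constants. Let
$$\mathcal R:=\Bigl\{(h,\eta):\ 0<h<1,\ \frac{2h}{1+h}\leq\eta\leq1\Bigr\}.$$
For $(h,\eta)\in\mathcal R$ define
\begin{equation}\label{eq:F}
F(h,\eta):=1-\frac12\min\Bigl(\frac{1+h}X+\frac{\eta-h}Y+\frac{1-\eta}Z\Bigr),
\end{equation}
where the minimum is over the compact convex set
\begin{equation}\label{eq:K}
X\geq Y\geq Z>0,\qquad XZ\geq1,\qquad(1-h)X+hY+Z=2.
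\end{equation}
A more explicit formula is given in Remark \ref{rem:F}.

\begin{thm}\label{thm:J}
(1) Let $\nu$ be any measure on $\Ob$. If $h^\nu(\Ot)<1$, then $(h^\nu(\Ot),h_J^\nu(\Ot))\in\mathcal R$ and
$$\lambda_1(\Omega)>F\bigl(h^\nu(\Ot),h_J^\nu(\Ot)\bigr).$$
Otherwise $h^\nu(\Ot)=h_J^\nu(\Ot)=\lambda_1(\Omega)=1$.

(2) A triple $(h,\eta,\lambda)$ with $h<1$ equals $(h(\Ot),h_J(\Ot),\lambda_1(\Omega))$ for some $G$ and $\Omega$ if and only if
$$(h,\eta)\in\mathcal R\qquad\text{and}\qquad F(h,\eta)<\lambda\leq1.$$
\end{thm}

The following consequence strictly improves \eqref{eq:HHW} and \eqref{eq:HKLMP}.

\begin{coro}\label{cor:J}
If $h=h^\nu(\Ot)<1$ and $\eta=h_J^\nu(\Ot)$, then $\eta>h$ and
$$\lambda_1(\Omega)>\max\Bigl\{h^2,\ \frac12h\eta+\frac{h^2(\eta-h)}{2(1-h)}\Bigr\}.$$
However, $\frac12$ cannot be replaced by a larger constant in \eqref{eq:HHW}.
\end{coro}

All sharpness statements refer to weighted graphs. For $h_E$ we determine the optimal constants, but not the full set of triples $(h,h_E,\lambda_1)$.

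Section 2 fixes notation and compares the isoperimetric constants. Theorems \ref{thm:E} and \ref{thm:S} are proved in Section 3, and Theorem \ref{thm:J} and its corollary in Section 4.

\section{Preliminaries}

For an expression symmetric in $x$ and $y$, the symbol $\sum_{\{x,y\}}$ means $\frac12\sum_{x,y\in\Ob}$. Thus $\sum_{\{x,y\}}\mu_{xy}(f(x)+f(y))=\sum_xm_xf(x)$, also in the presence of loops. For $f,g\in\R^{\Ob}$ set
$$D(f,g):=\sum_{\{x,y\}}\mu_{xy}(f(x)-f(y))(g(x)-g(y)),\qquad D(f):=D(f,f),$$
$$W(f):=\sum_{\{x,y\}}\mu_{xy}|f(x)-f(y)|,\qquad f_\pm:=\max\{\pm f,0\}.$$
For $U\subset\Ob$, we write $\langle\cdot,\cdot\rangle_U$ and $\|\cdot\|_U$ for the inner product and norm of $\ell^2(U,m)$. A number $c$ is a \emph{median} of $f$ on $U$ if $\{f>c\}\cap U$ and $\{f<c\}\cap U$ both have measure at most $\frac12m(U)$.

We use the following standard facts, see \cite{HHW17}. The harmonic extension $u$ of an eigenfunction for $\lambda_1(\Omega)$ satisfies $\langle u,1\rangle_{\dO}=0$ and, by Green's formula,
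\begin{equation}\label{eq:green}
D(u,g)=\lambda_1(\Omega)\langle u,g\rangle_{\dO},\qquad g\in\R^{\Ob}.
\end{equation}
The eigenvalues are given by
\begin{equation}\label{eq:rayleigh}
\lambda_1(\Omega)=\min_{f}\frac{D(f)}{\min_c\|f-c\|_{\dO}^2},\qquad
\zeta_1(\Ot)=\min_{f}\frac{D(f)}{\min_c\|f-c\|_{\Ob}^2},
\end{equation}
and $\lambda_1(\Omega)\leq1$ by \cite[Proposition 3.1]{HHW17}. Hence $0<\zeta_1(\Ot)\leq1$.

\begin{lemma}\label{lem:coarea}
(1) Let $f\geq0$, and let $\rho$ be a measure with $\mu(\partial A)\geq\rho(A)$ for all $A\subset\{f>0\}$. Then $W(f)\geq\sum_x\rho_xf(x)$.

(2) If $0$ is a median of $f$ on $\Ob$, then $W(f)\geq h(\Ot)\sum_xm_x|f(x)|$.
\end{lemma}
\begin{proof}
Part (1) follows from the co-area formula $W(f)=\int_0^\infty\mu(\partial\{f>t\})\,dt$. For (2), apply (1) to $f_\pm$ and use $W(f)=W(f_+)+W(f_-)$.
\end{proof}

\begin{prop}\label{prop:range}
For every $\nu$ we have $0<h^\nu(\Ot)\leq h(\Ot)\leq1$ and
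$$\frac{2h^\nu(\Ot)}{1+h^\nu(\Ot)}\leq h_J^\nu(\Ot)\leq h_E(\Ot)\leq1.$$
\end{prop}
\begin{proof}
Testing with a boundary vertex of least measure gives $h,h_E\leq1$. If $A$ attains $h$ or $h_E$, passing to its complement does not increase the quotient. One of these two sets has at most half of the $\nu$-measure, so $h^\nu\leq h$ and $h_J^\nu\leq h_E$.

Let $\nu(A)\leq\frac12\nu(\Ob)$, $b=m(A\cap\dO)$ and $P=\mu(\partial A)$. No edge joins two boundary vertices, so the edges between $A\cap\dO$ and $A\cap\Omega$ have total weight at least $b-P$. Thus $m(A)\geq2b-P$ and $P\geq h^\nu(2b-P)$. This gives the remaining inequality.
\end{proof}

\section{Escobar-type Cheeger estimates}

Call $g\in\R^{\Ob}$ \emph{admissible} if $g\geq0$ and $m(\{g>0\}\cap\dO)\leq\frac12m(\dO)$. For such $g$ and any nondecreasing $\psi$ with $\psi(0)=0$, Lemma \ref{lem:coarea} gives
\begin{equation}\label{eq:trace}
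W(\psi(g))\geq h_E(\Ot)\sum_{x\in\dO}m_x\psi(g(x)).
\end{equation}

\begin{lemma}\label{lem:reduce}
If $C\geq0$ and $D(g)\geq C\|g\|_{\dO}^2$ for all admissible $g$, then $\lambda_1(\Omega)\geq C$.
\end{lemma}
\begin{proof}
If $c$ is a median of $f$ on $\dO$, then $(f-c)_\pm$ are admissible and
$$D(f)\geq D((f-c)_+)+D((f-c)_-)\geq C\|f-c\|_{\dO}^2.$$
Now use \eqref{eq:rayleigh}.
\end{proof}

The support of an admissible function may carry almost all of the volume, so $h(\Ot)$ cannot be applied to $g^2$ as in \cite{Jam15,HHW17}. We apply the two isoperimetric constants to two different functions of $g$, each vanishing at the appropriate median.

\begin{lemma}\label{lem:key}
Let $0<h<1$ and $c\geq0$. There are nondecreasing functions $\phi,\psi$ on $[0,\infty)$ such that $\phi(c)=0$, $\psi(0)=0$, $\psi(t)\geq\frac{4h}{9-h^2}t^2$, and for all $a,b\geq0$,
\begin{equation}\label{eq:key}
|\phi(a)-\phi(b)|+|\psi(a)-\psi(b)|\leq(a-b)^2+h\bigl(|\phi(a)|+|\phi(b)|\bigr).
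\end{equation}
\end{lemma}
\begin{proof}
Define on $\R$
\begin{equation}\label{eq:ell}
\ell(s):=\begin{cases}h\min\{c-s,\ c/2\},&s\leq c,\\ h\min\{s-c,\ s/3\},&s\geq c.\end{cases}
\end{equation}
As $\ell$ is $h$-Lipschitz, the maps $s\mapsto s\pm\ell(s)$ are increasing piecewise linear bijections of $\R$ fixing $c$. Define $C^1$ functions $L_\pm$ by $L_\pm(c)=0$ and $L_\pm'(s\pm\ell(s))=4\ell(s)$. Then
$$L_+(s+\ell(s))-L_-(s-\ell(s))=4\ell(s)^2,$$
because both sides vanish at $c$ and have derivative $8\ell\ell'$.

Fix $b=s_0-\ell(s_0)$. At $a=s+\ell(s)$, the function $a\mapsto(a-b)^2-L_+(a)$ has derivative $2(s-\ell(s)-b)$, which has the sign of $s-s_0$. Its minimum is therefore $4\ell(s_0)^2-L_+(s_0+\ell(s_0))=-L_-(b)$. That is,
\begin{equation}\label{eq:Lpm}
L_+(a)-L_-(b)\leq(a-b)^2,\qquad a,b\in\R.
\end{equation}

Solving $t=s\pm\ell(s)$ on each linear piece gives
$$L_\pm'(t)=\begin{cases}4h\min\bigl\{\frac{c-t}{1\mp h},\frac c2\bigr\},&t\leq c,\\[3pt]
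4h\min\bigl\{\frac{t-c}{1\pm h},\frac t{3\pm h}\bigr\},&t\geq c.\end{cases}$$
So $L_--L_+$ is nonincreasing for $t\leq c$, zero at $c$, and nondecreasing for $t\geq c$. Set
$$\phi:=\sgn(t-c)\frac{L_--L_+}{2h},\qquad\psi:=\frac{L_++L_-}2-\phi+C_0,$$
with $C_0$ chosen so that $\psi(0)=0$. Then $\phi$ is nondecreasing and $\phi+\psi\mp h|\phi|=L_\pm+C_0$. With $k_\pm:=\frac{1\pm h}{3\pm h}$ we find
$$\psi'(t)=\begin{cases}2\min\{c-t,\frac{1+h}2c\}-2\min\{c-t,\frac{1-h}2c\},&0\leq t\leq c,\\[3pt]
2\min\{t-c,k_+t\}-2\min\{t-c,k_-t\},&t\geq c.\end{cases}$$
Hence $\psi$ is nondecreasing too, and for $a\geq b$ the inequality \eqref{eq:key} is exactly \eqref{eq:Lpm}.

It remains to show $\psi(t)\geq kt^2$, where $k:=k_+-k_-=\frac{4h}{9-h^2}\leq h$. On $[0,c]$ the function $\psi$ is concave, and integration gives $\psi(c)=hc^2$. Thus $\psi(t)\geq hct\geq kt^2$ there. On $[c,\infty)$ we have $\psi'(t)\leq2kt$, so $\psi(t)-kt^2$ is nonincreasing. For large $t$,
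$$\int_c^t2\min\{s-c,k_\pm s\}\,ds=k_\pm t^2-\frac{k_\pm}{1-k_\pm}c^2=k_\pm t^2-\frac{1\pm h}2c^2,$$
so that $\psi(t)=hc^2+kt^2-hc^2=kt^2$. Therefore $\psi(t)\geq kt^2$ on $[c,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $g$ be admissible, let $c\geq0$ be a median of $g$ on $\Ob$, and let $0<h<h(\Ot)$. Take $\phi,\psi$ from Lemma \ref{lem:key}. Then $0$ is a median of $\phi(g)$ on $\Ob$. Summing \eqref{eq:key} over the edges and using Lemma \ref{lem:coarea}(2), we get
$$W(\phi(g))+W(\psi(g))\leq D(g)+h\sum_xm_x|\phi(g(x))|\leq D(g)+W(\phi(g)).$$
By \eqref{eq:trace}, $D(g)\geq\frac{4h}{9-h^2}h_E(\Ot)\|g\|_{\dO}^2$. Let $h\to h(\Ot)$ and apply Lemma \ref{lem:reduce}. Optimality is shown in Example \ref{ex:E}.
\end{proof}

\begin{rem}
The same method gives $\sigma_1\geq\frac29h(M)h_E(M)$ on manifolds. Take $\ell$ from \eqref{eq:ell} with $h=h(M)$, and put $\phi=\sgn(t-c)\ell^2/h$, $\psi'=2\ell-\phi'$, $\psi(0)=0$. Then $\psi(t)$ equals $hct$, $\frac12hc^2$ and $\frac29ht^2$ on $[0,\frac c2]$, $[\frac c2,\frac{3c}2]$ and $[\frac{3c}2,\infty)$ respectively, so $\psi(t)\geq\frac29ht^2$. The role of \eqref{eq:key} is played by
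$$|\nabla\phi(g)|+|\nabla\psi(g)|=2\ell(g)|\nabla g|\leq|\nabla g|^2+h|\phi(g)|.$$
\end{rem}

In the next proof we regard edges as unit intervals. The substitution $\zeta=1-\cos\omega$ is the usual one relating the spectra of discrete and metric graphs, see von Below \cite{vB85}.

\begin{proof}[Proof of Theorem \ref{thm:S}]
Put $\omega:=\arccos(1-\zeta_1(\Ot))\in(0,\frac\pi2]$, so that $\omega^2\geq2\zeta_1(\Ot)$. Let $g\not\equiv0$ be admissible. For $R>0$ define
$$\phi(t):=\begin{cases}-R\cos(t/R),&0\leq t\leq\tau R,\\ t\sin\tau,&t\geq\tau R.\end{cases}$$
By the choice of $\tau$, this is a $C^1$ function with $0\leq\phi'\leq1$. The sum $\sum_xm_x\phi(g(x))$ is continuous in $R$, positive for small $R$, and negative for large $R$. Fix $R$ for which it vanishes.

Let $\psi(t):=\int_0^t2|\phi|\sqrt{1-\phi'^2}$. Since $-\sin\tau\cos\tau=c_*$ and $\tau-c_*=c_*\tau^2$, we have
$$\psi(Ry)=\begin{cases}R^2(y+\sin y\cos y),&0\leq y\leq\tau,\\ c_*R^2y^2,&y\geq\tau.\end{cases}$$
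The derivative of $(y+\sin y\cos y)/y^2$ is $-2y^{-3}\sin y\,(y\sin y+\cos y)$, which is negative on $(0,\tau)$. Hence $\psi(t)\geq c_*t^2$ for all $t\geq0$.

For an edge $e=\{x,y\}$ and $s\in[0,1]$, set $g_e(s):=(1-s)g(x)+sg(y)$ and $\Phi_e:=\phi(g_e)$. As $\omega<\pi$, the functional $\int_0^1(\Phi'^2-\omega^2\Phi^2)$ with prescribed endpoint values is minimized by the solution of $\Phi''=-\omega^2\Phi$. Evaluating it gives
$$\int_0^1(\Phi_e'^2-\omega^2\Phi_e^2)\geq\frac\omega{\sin\omega}\Bigl[(\Phi_e(0)-\Phi_e(1))^2-\zeta_1(\Ot)\bigl(\Phi_e(0)^2+\Phi_e(1)^2\bigr)\Bigr].$$
Since $\phi(g)$ has mean zero on $\Ob$, summation and \eqref{eq:rayleigh} yield
$$\sum_e\mu_e\int_0^1(\Phi_e'^2-\omega^2\Phi_e^2)\geq0.$$
Subtracting this from $D(g)=\sum_e\mu_e\int_0^1g_e'^2$, we obtain
\begin{align*}
D(g)&\geq\sum_e\mu_e\int_0^1\Bigl[(1-\phi'(g_e)^2)g_e'^2+\omega^2\phi(g_e)^2\Bigr]\\
&\geq\omega\sum_e\mu_e\int_0^1\psi'(g_e)|g_e'|=\omega W(\psi(g)).
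\end{align*}
The estimate follows from \eqref{eq:trace} and Lemma \ref{lem:reduce}. Optimality is shown in Example \ref{ex:S}.
\end{proof}

Both examples come from one family of trees. Let $n$ be large, $q:=1-\frac1n$ and $K:=n^2$. Take a path $v_0,\dots,v_K$ in which $\{v_{j-1},v_j\}$ has weight $q^j$, and attach to each $v_j$ a leaf $z_j$ by an edge of weight $q^j/n$. Join $v_0$ to a new vertex $v_*$ by a second path, the \emph{stem}, whose weights are all at least $1$. Finally attach to $v_*$ a leaf $z_*$ by an edge of weight $\sqrt n$. Let $\dO$ be the set of leaves, and let $r_n:=\sum_{e\in\text{stem}}1/\mu_e$ be the resistance of the stem.

Given a root $o$, let $T_e$ be the set of vertices separated from $o$ by the edge $e$. A set $A\not\ni o$ is covered by the sets $T_e$ with $e\in\partial A$. So for any measure $\rho$,
\begin{equation}\label{eq:tree}
\rho(T_e)\leq\mu_e\ \text{ for all }e\quad\Longrightarrow\quad\rho(A)\leq\mu(\partial A)\ \text{ for all }A\not\ni o.
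\end{equation}

\begin{lemma}\label{lem:tree}
These trees have $h_E(\Ot)=1$. If $n/r_n\to\kappa\in(0,\frac12)$ as $n\to\infty$, then $n\lambda_1(\Omega)\leq\kappa(1-\kappa)+o(1)$.
\end{lemma}
\begin{proof}
We have $\sum_{i\geq j}m_{z_i}\leq q^j\leq1<m_{z_*}$. So a set with at most half of the boundary measure omits $z_*$. Now \eqref{eq:tree} with $o=z_*$ and $\rho=m|_{\dO}$ gives $h_E(\Ot)\geq1$, and equality follows from Proposition \ref{prop:range}.

Let $f(v_j)=f(z_j)=q^{-\kappa j}$ and $f(v_*)=f(z_*)=0$, and extend $f$ harmonically along the stem. Then
$$\|f\|_{\dO}^2=\frac1n\sum_{j=0}^Kq^{(1-2\kappa)j}\to\frac1{1-2\kappa},$$
$$nD(f)=\frac n{r_n}+n(1-q^\kappa)^2\sum_{j=1}^Kq^{(1-2\kappa)j}\to\kappa+\frac{\kappa^2}{1-2\kappa}=\frac{\kappa(1-\kappa)}{1-2\kappa}.$$
The support of $f|_{\dO}$ has measure at most $1$, while $m(\dO)\geq\sqrt n$. By the Cauchy--Schwarz inequality, $\min_c\|f-c\|_{\dO}^2\geq(1-n^{-1/2})\|f\|_{\dO}^2$. The claim follows from \eqref{eq:rayleigh}.
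\end{proof}

\begin{example}\label{ex:E}
Let the weights of the stem, read from $v_0$ to $v_*$, be
$$1,\ q^{-1},\ \dots,\ q^{-K},\ q^{-K},\ \dots,\ q^{-1},\ \underbrace{1,\ \dots,\ 1}_{n}.$$
Then $r_n/n\to3$, so $n\lambda_1(\Omega)\leq\frac29+o(1)$.

Let $o$ be the common vertex of the two edges of weight $q^{-K}$. For any edge $e$, consider the total weight of $e$ and the edges inside $T_e$. On the side of $v_0$ it is at most $(n+1)\mu_e$, since $\sum_{i\geq j}q^i=nq^j$. On the side of $v_*$ it is at most $(n+\sqrt n)\mu_e$, since $n+\sum_{i=1}^jq^{-i}=nq^{-j}$. Thus $m(T_e)\leq2(n+\sqrt n)\mu_e$. Applying \eqref{eq:tree} to a set or to its complement gives $h(\Ot)\geq\frac1{2(n+\sqrt n)}$. Together with the estimate of Theorem \ref{thm:E}, this shows
$$h(\Ot)\sim\frac1{2n},\qquad\lambda_1(\Omega)\sim\frac2{9n},\qquad\frac{\lambda_1(\Omega)}{h(\Ot)h_E(\Ot)}\to\frac49.$$

To compare with \eqref{eq:HKLMP}, take $A=\{v_*,z_*\}$, so that $\mu(\partial A)=1$. If $\nu(A)\leq\frac12\nu(\Ob)$, then $h_J^\nu\leq n^{-1/2}$. Otherwise $h^\nu\leq1/m(\Ob\setminus A)\leq q^K\leq e^{-n}$. By Proposition \ref{prop:range}, $\sup_\nu h^\nu h_J^\nu=O(n^{-3/2})$.
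\end{example}

\begin{example}\label{ex:S}
Let the stem be $v_0,v_{-1},\dots,v_{-N}=v_*$ with unit weights, where $N:=\lfloor(1+\tau^2)n\rfloor$. Then $\kappa=1/(1+\tau^2)$ and $\kappa(1-\kappa)=c_*^2$, so $n\lambda_1(\Omega)\leq c_*^2+o(1)$.

We bound $\zeta_1(\Ot)$ from below by Barta's classical supersolution method. Fix $\theta\in(0,1)$ and put
$$\omega:=\frac{\theta c_*}n,\qquad\zeta:=1-\cos\omega,\qquad J:=\Bigl\lfloor\frac{(\tau-\pi/2)n}{c_*}\Bigr\rfloor,\qquad o:=v_{-J}.$$
Then $\omega J\to\theta(\tau-\frac\pi2)$ and $\omega(N-J)\to\frac{\theta\pi}2$. Define $w(v_j):=|\sin(\omega(j+J))|$ for $j\leq0$ and $w(v_j):=q^{-\kappa j}w(v_0)$ for $j\geq0$. At a leaf, let $w$ be the value at its neighbor divided by $1-\zeta$. Then $w>0$ away from $o$.

We claim that $-\Delta w\geq\zeta w$ away from $o$ for large $n$. Equality holds at the leaves and at the inner vertices of the stem other than $o$. At a vertex $v$ carrying a leaf $z$, the claim reads
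\begin{equation}\label{eq:barta}
I(v):=\sum_{y\in\Omega}\mu_{vy}\Bigl(1-\frac{w(y)}{w(v)}\Bigr)\geq\zeta\Bigl(m_v+\frac{m_z}{1-\zeta}\Bigr).
\end{equation}
For $1\leq j\leq K$ we have
$$I(v_j)\geq q^j(1-q^\kappa)(1-q^{1-\kappa})=q^j(c_*^2+o(1))n^{-2},$$
whereas the right hand side of \eqref{eq:barta} is at most $q^j(\theta^2c_*^2+o(1))n^{-2}$, uniformly in $j$. At $v_*$ and $v_0$ the right hand side is $o(1/n)$, whereas $nI(v_*)\to\theta c_*\cot\frac{\theta\pi}2>0$ and
$$nI(v_0)\to\theta c_*\cot\bigl(\theta(\tau-\tfrac\pi2)\bigr)-\kappa>c_*\cot(\tau-\tfrac\pi2)-\kappa=0.$$
Here we used that $y\cot y$ decreases on $(0,\pi)$ and that $\cot(\tau-\frac\pi2)=1/\tau$. This proves the claim.

Let $f$ be an eigenfunction for $\zeta_1=\zeta_1(\Ot)$ with $f(o)\leq0$. Then $f_+\not\equiv0$, $f_+(o)=0$ and $-\Delta f_+\leq\zeta_1f_+$, so
$$\zeta_1\langle f_+,w\rangle_{\Ob}\geq\langle f_+,-\Delta w\rangle_{\Ob}\geq\zeta\langle f_+,w\rangle_{\Ob}>0.$$
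Hence $\zeta_1\geq\zeta$, and
$$\limsup_{n\to\infty}\frac{\lambda_1(\Omega)}{h_E(\Ot)\sqrt{2\zeta_1}}\leq\frac{c_*}\theta.$$
Letting $\theta\to1$ shows that $c_*$ is optimal.
\end{example}

\section{Jammes-type Cheeger estimate}

Throughout this section $(h,\eta)\in\mathcal R$, and $(X,Y,Z)$ is a minimizer in \eqref{eq:F}. The equation in \eqref{eq:K} can be written as
\begin{equation}\label{eq:lin}
h(X-Y)=X+Z-2.
\end{equation}
Since $XZ\geq1$ implies $X+Z\geq2$, the constraint $X\geq Y$ follows from the others.

\begin{prop}\label{prop:lower}
If $h^\nu(\Ot)\geq h$ and $h_J^\nu(\Ot)\geq\eta$, then $\lambda_1(\Omega)>F(h,\eta)$.
\end{prop}
\begin{proof}
We start as in \cite{Jam15,HHW17,HKLMP25}. Take $u$ as in \eqref{eq:green}, with its sign chosen so that $\nu(\{u>0\})\leq\frac12\nu(\Ob)$, and put $g:=u_+$. Since $u$ takes both signs on $\dO$, we have $\|g\|_{\dO}>0$. Moreover,
$$\lambda_1(\Omega)\|g\|_{\dO}^2=D(u,g)\geq D(g).$$
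Define nonnegative functions $\phi,\psi,d$ on $\Ob$ by
\begin{align*}
\phi&=\frac{X-Y}2g^2,&\psi&=\frac{Y-Z}2g^2,&d&=\frac{X+Z}2&&\text{on }\Omega,\\
\phi&=\frac{X-Y}{2XY}g^2,&\psi&=\frac{Y-Z}{2YZ}g^2,&d&=\frac{X+Z}{2XZ}&&\text{on }\dO.
\end{align*}
For an edge $\{x,y\}$ with $a=g(x)$ and $b=g(y)$, consider
$$\varepsilon_{xy}:=d(x)a^2+d(y)b^2-2ab-|\phi(x)-\phi(y)|-|\psi(x)-\psi(y)|.$$
If $x,y\in\Omega$ and $a\geq b$, then $\varepsilon_{xy}=Za^2+Xb^2-2ab\geq0$, because $XZ\geq1$. If $x\in\dO$ and $y\in\Omega$, then $\varepsilon_{xy}=a^2/T+Tb^2-2ab\geq0$, where
$$T=\begin{cases}X,&b^2\leq a^2/(XY),\\ Y,&a^2/(XY)<b^2\leq a^2/(YZ),\\ Z,&a^2/(YZ)<b^2.\end{cases}$$
In all cases $\varepsilon_{xy}>0$ if exactly one of $a,b$ vanishes. Such an edge exists since $\Ot$ is connected. Summing over the edges and using Lemma \ref{lem:coarea}(1), we get
$$D(g)+\sum_{x\in\Ob}m_x(d(x)-1)g(x)^2>h\sum_{x\in\Ob}m_x\phi(x)+\eta\sum_{x\in\dO}m_x\psi(x).$$
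The terms with $x\in\Omega$ cancel by \eqref{eq:lin}. What remains is
$$\frac{D(g)}{\|g\|_{\dO}^2}>1-\frac12\Bigl(\frac1X+\frac1Z\Bigr)+\frac h2\Bigl(\frac1Y-\frac1X\Bigr)+\frac\eta2\Bigl(\frac1Z-\frac1Y\Bigr)=F(h,\eta).\qedhere$$
\end{proof}

We turn to the converse. A \emph{block} is a finite connected weighted graph on $\Omega\cup\dO$, without edges inside $\dO$, together with a root $o\in\Omega$, such that every set $A\not\ni o$ satisfies
\begin{equation}\label{eq:block}
\mu(\partial A)\geq h\,m(A),\qquad\mu(\partial A)\geq\eta\,m(A\cap\dO).
\end{equation}
Gluing blocks at their roots gives a block. We call a block \emph{tight} if the second inequality is an equality for some $A\not\ni o$ meeting $\dO$.

\begin{lemma}\label{lem:block}
For every $\lambda>F(h,\eta)$ there are a block and a function $g$ on it with $g(o)=0$ and $D(g)<\lambda\|g\|_{\dO}^2$.
\end{lemma}
\begin{proof}
The weights will come from the Lagrange multipliers of \eqref{eq:F}. Put
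$$(p_1,p_2,p_3):=\tfrac12(1+h,\ \eta-h,\ 1-\eta),\qquad(w_1,w_2,w_3):=\Bigl(\frac{p_1}{X^2},\frac{p_2}{Y^2},\frac{p_3}{Z^2}\Bigr).$$
The point $(X,Y,Z)$ minimizes the convex function $p_1/X+p_2/Y+p_3/Z$ on $(0,\infty)^3$ subject to $(1-h)X+hY+Z=2$, $\log(XZ)\geq0$ and $Y-Z\geq0$. The only nonlinear constraint is concave, and it is strict at the feasible point $(\frac1{1-h},\frac1{1+h},\frac1{1+h})$. By the Kuhn--Tucker theorem \cite[\S28]{Roc70}, there are $\gamma\in\R$ and $\sigma,\xi\geq0$ with $\sigma(XZ-1)=\xi(Y-Z)=0$ and
\begin{equation}\label{eq:KKT}
w_1=\gamma(1-h)-\frac\sigma X,\qquad w_2=\gamma h-\xi,\qquad w_3=\gamma-\sigma X+\xi.
\end{equation}
In the last equation we have used $\sigma/Z=\sigma X$.

Consider the infinite graph with interior vertices $x_k$ and boundary vertices $z_k$, $k\in\Z^3$, defined as follows. Let $a_k:=X^{k_1}Y^{k_2}Z^{k_3}$, and let $e_1,e_2,e_3$ be the standard basis. Join $z_k$ to $x_{k-e_i}$ with weight $p_ia_k^{-2}$ for $i=1,2,3$, and join $x_k$ to $x_{k-e_1}$ with weight $\sigma Xa_k^{-2}$. Edges of weight zero are omitted. The edges from $x_k$ to $z_{k+e_i}$, $x_{k-e_1}$ and $x_{k+e_1}$ then have weights $a_k^{-2}$ times $w_i$, $\sigma X$ and $\sigma/X$ respectively. By \eqref{eq:KKT},
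$$m_{z_k}=a_k^{-2},\qquad m_{x_k}=2\gamma a_k^{-2}>0.$$

Orient the edges by
$$x_k\to x_{k-e_1},\qquad z_k\to x_{k-e_1},\qquad x_{k-e_2}\to z_k,\qquad x_{k-e_3}\to z_k.$$
Call the outgoing minus the incoming weight at a vertex its excess. The excess at $z_k$ is $(p_1-p_2-p_3)a_k^{-2}=hm_{z_k}$. At $x_k$ it is
$$(-w_1+w_2+w_3+\sigma X-\sigma/X)a_k^{-2}=2\gamma ha_k^{-2}=hm_{x_k}.$$
The total excess of a finite set $A$ is at most $\mu(\partial A)$, so $\mu(\partial A)\geq h\,m(A)$. Now reverse all edges $\{x_{k-e_2},z_k\}$. The excess becomes $(p_1+p_2-p_3)a_k^{-2}=\eta m_{z_k}$ at $z_k$, and $2(\gamma h-w_2)a_k^{-2}=2\xi a_k^{-2}\geq0$ at $x_k$. Hence both inequalities \eqref{eq:block} hold for every finite $A$.

Let $u(x_k)=u(z_k):=a_k$. Then
$$-\Delta u(z_k)=\Bigl(1-\frac{p_1}X-\frac{p_2}Y-\frac{p_3}Z\Bigr)a_k=F(h,\eta)u(z_k).$$
Also $\Delta u(x_k)=0$, because \eqref{eq:KKT} gives
$$a_k\sum_y\mu_{x_ky}u(y)=w_1X+w_2Y+w_3Z+2\sigma=2\gamma.$$
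Let $Q:=\{x_k,z_k:k\in\{1,\dots,N\}^3\}$ and $g:=u1_Q$. Then $\|g\|_{\dO}^2=N^3$, and
$$D(g)=\sum_{x\in Q}m_xu(x)(-\Delta u)(x)+\sum_{x\in Q,\,y\notin Q}\mu_{xy}u(x)u(y).$$
The first sum is $F(h,\eta)N^3$. The second is $O(N^2)$, since $\mu_{xy}u(x)u(y)$ is invariant under translations of $\Z^3$. Fix $N$ so large that $D(g)<\lambda N^3$.

Finally, identify all vertices outside $Q$ to one interior vertex $o$, discarding the edges among them and adding the weights of parallel edges. This preserves $D(g)$, as well as $m(A)$ and $\mu(\partial A)$ for $A\subset Q$. The resulting graph is connected by \eqref{eq:block}, so it is the required block.
\end{proof}

\begin{lemma}\label{lem:close}
A tight block with at least two boundary vertices can be enlarged, without changing its DtN operator, to a graph with $h(\Ot)=h$ and $h_J(\Ot)=\eta$.
\end{lemma}
\begin{proof}
Add interior vertices $y,y',o'$ with $\mu_{oy}=2h$, $\mu_{yy'}=1-h$ and $\mu_{oo'}=H$, where $H$ is large. Harmonic extensions are constant on $\{o,o',y,y'\}$, so the DtN operator is unchanged.

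Sets avoiding $o$ and $o'$ have at most half of the volume and satisfy \eqref{eq:block}. Among them, $\{y,y'\}$ gives equality in the first inequality, and tightness gives equality in the second. Sets containing both $o$ and $o'$ have more than half of the volume. A set $A$ containing exactly one of them has $\mu(\partial A)\geq H$, $m(A)\leq H+O(1)$ and $m(A\cap\dO)=O(1)$. As $h<1$, it satisfies \eqref{eq:block} for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
(1) If $h^\nu(\Ot)<1$, combine Propositions \ref{prop:range} and \ref{prop:lower}. Otherwise $h^\nu(\Ot)=h_J^\nu(\Ot)=1$ by Proposition \ref{prop:range}. The point $(\frac1{1-h},\frac1{1+h},\frac1{1+h})$ in \eqref{eq:F} shows that
\begin{equation}\label{eq:h2}
F(h,\eta)\geq h^2.
\end{equation}
Hence in this case $\lambda_1(\Omega)>h^2$ for every $h\in(0,1)$, and so $\lambda_1(\Omega)=1$.

(2) Necessity follows from (1) and $\lambda_1(\Omega)\leq1$. By Lemma \ref{lem:close}, it remains to find a tight block with first nontrivial eigenvalue $\lambda$ for each $\lambda\in(F(h,\eta),1]$.

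Let $\Gamma$ have two boundary vertices $z,z'$, each joined to $o$ with weight $\eta$ and to an interior vertex $v$ with weight $1-\eta$. If $\eta=1$, omit $v$. A set $A\not\ni o$ has $\mu(\partial A)=m(A)$ unless it contains $v$ and a boundary vertex. In that case $(\mu(\partial A),m(A),m(A\cap\dO))$ is $(1,3-2\eta,1)$ or $(2\eta,4-2\eta,2)$. Since
$$h\leq\frac\eta{2-\eta}\leq\frac1{3-2\eta},$$
$\Gamma$ is a tight block. The function $1_z-1_{z'}$ is harmonic at $o$ and $v$, so $\lambda_1=1$. This settles the case $\lambda=1$.

Let $F(h,\eta)<\lambda<1$. Glue $\Gamma$ and two copies of the block from Lemma \ref{lem:block} at their roots, and call the weights $\mu^0$. The function equal to $g$ on one copy, $-g$ on the other and $0$ on $\Gamma$ has mean zero on the boundary. Thus $\lambda_1<\lambda$ for $\mu^0$.

Define a second block $\mu^1$ on the same vertices by keeping $\Gamma$ and joining every other vertex only to $o$, with weight $\epsilon>0$. Let $B'$ be the set of boundary vertices outside $\Gamma$, and let $b$ be its measure for $\mu^1$. Functions with mean zero on both $\{z,z'\}$ and $B'$ are DtN eigenfunctions with eigenvalue $1$. On functions which are constant on each of these two sets, the eigenvalues are $0$ and
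$$\frac{2\eta b}{2\eta+b}\Bigl(\frac12+\frac1b\Bigr)=\frac{\eta(2+b)}{2\eta+b}.$$
This tends to $1$ as $\epsilon\to0$, so $\lambda_1>\lambda$ for $\mu^1$ if $\epsilon$ is small.

The conditions \eqref{eq:block} are linear in the weights, and $\Gamma$ is common to $\mu^0$ and $\mu^1$. Hence $(1-s)\mu^0+s\mu^1$ is a tight block for every $s\in[0,1]$. Its first nontrivial eigenvalue is continuous in $s$, and therefore takes the value $\lambda$.
\end{proof}

\begin{rem}\label{rem:F}
Let $S:=\sqrt{1-h^2}+\sqrt{h(\eta-h)}+\sqrt{1-\eta}$. Under the linear constraint alone, the Cauchy--Schwarz inequality shows that the expression minimized in \eqref{eq:F} is smallest at
$$\frac2S\biggl(\sqrt{\frac{1+h}{1-h}},\ \sqrt{\frac{\eta-h}h},\ \sqrt{1-\eta}\biggr).$$
(For $\eta=1$ the term $(1-\eta)/Z$ is absent.) This point satisfies $Y\geq Z$. If it also satisfies $XZ\geq1$, that is, if $(1-h)S^4\leq16(1+h)(1-\eta)$, then
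$$F(h,\eta)=1-\tfrac14S^2.$$
Otherwise, by convexity, the minimum over \eqref{eq:K} is attained on $XZ=1$. Writing $r=Z$, we then get
\begin{equation}\label{eq:oneD}
F(h,\eta)=1-\frac12\min_{\frac{1-h}{1+h}\leq r\leq1}\Bigl((1+h)r+\frac{h(\eta-h)r}{h-(1-r)^2}+\frac{1-\eta}r\Bigr).
\end{equation}
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:J}]
We have $\eta\geq\frac{2h}{1+h}>h$. The first bound follows from \eqref{eq:h2}. The point $(\frac1{1-h},1,1-h)$ in \eqref{eq:F} gives
$$F(h,\eta)\geq\frac{h(\eta-h^2)}{2(1-h)}=\frac12h\eta+\frac{h^2(\eta-h)}{2(1-h)}.$$
For the last assertion take $\eta=1$, so that \eqref{eq:oneD} applies. With $t=1-r$, the inequalities $\frac h{h-t^2}\geq1+\frac{t^2}h$ and $r\geq\frac{1-h}{1+h}$ give
$$F(h,1)\leq\max_{t\in\R}\Bigl(t-\frac{(1-h)^2}{2h(1+h)}t^2\Bigr)=\frac{h(1+h)}{2(1-h)^2}.$$
By Theorem \ref{thm:J}(2), letting $h\to0$ produces graphs for which $\lambda_1(\Omega)/(h(\Ot)h_J(\Ot))$ tends to $\frac12$.
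\end{proof}

\begin{thebibliography}{HKLMP25}

\bibitem[vB85]{vB85}
J.~von Below.
\newblock A characteristic equation associated to an eigenvalue problem on $c^2$-networks.
\newblock {\em Linear Algebra Appl.}, 71:309--325, 1985.

\bibitem[Che70]{Che70}
J.~Cheeger.
\newblock A lower bound for the smallest eigenvalue of the Laplacian.
\newblock In {\em Problems in analysis}, pages 195--199. Princeton Univ. Press, 1970.

\bibitem[Esc97]{Esc97}
J.~F. Escobar.
\newblock The geometry of the first non-zero Stekloff eigenvalue.
\newblock {\em J. Funct. Anal.}, 150(2):544--556, 1997.

\bibitem[HM20]{HM20}
A.~Hassannezhad and L.~Miclo.
\newblock Higher order Cheeger inequalities for Steklov eigenvalues.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 53(1):43--88, 2020.

\bibitem[HHW17]{HHW17}
B.~Hua, Y.~Huang, and Z.~Wang.
\newblock First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs.
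\newblock {\em Calc. Var. Partial Differential Equations}, 56(6):178, 2017. arXiv:1705.04484.

\bibitem[HKLMP25]{HKLMP25}
B.~Hua, S.~Kamtue, S.~Liu, F.~M\"unch, and N.~Peyerimhoff.
\newblock A generalized Cheeger inequality and the Steklov problem on finite graphs.
\newblock arXiv:2509.05667, 2025.

\bibitem[HMW24]{HMW24}
B.~Hua, F.~M\"unch, and T.~Wang.
\newblock Cheeger type inequalities associated with isocapacitary constants on graphs.
\newblock arXiv:2406.12583, 2024.

\bibitem[Jam15]{Jam15}
P.~Jammes.
\newblock Une in\'egalit\'e de Cheeger pour le spectre de Steklov.
\newblock {\em Ann. Inst. Fourier}, 65(3):1381--1385, 2015.

\bibitem[NP26]{NP26}
N.~Nicolussi and M.~Pu\dj a.
\newblock Spectral estimates for Dirichlet-to-Neumann operators on the Royden boundary of infinite graphs.
\newblock arXiv:2612.02731, 2026.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar.
\newblock {\em Convex analysis}.
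\newblock Princeton Univ. Press, 1970.

\bibitem[SY22]{SY22}
Y.~Shi and C.~Yu.
\newblock Comparison of Steklov eigenvalues and Laplacian eigenvalues on graphs.
\newblock {\em Proc. Amer. Math. Soc.}, 150:1505--1517, 2022.

\end{thebibliography}

\end{document}
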